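\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks[3]
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fa}{F_{\mathrm{alg}}}
\newcommand{\Fe}{F_{\mathrm{exp}}}
\newtheorem{result}{Result}

\title{Classification and Global Asymptotic Behavior of Bouncing Cosmological Models in $F(\mathcal{G})$ Gravity Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find all spatially flat vacuum bounces of $F(\G)$ gravity and show that each of them fixes $F$ up to a topological term. For a wide class of scale factors we obtain the late-time Puiseux expansion of $F$ to all orders. The coefficient of its exponential term, previously left arbitrary, is determined by the bounce and never vanishes. We also prove that the bouncing solution attracts all expanding flat vacuum solutions of the reconstructed theory and is the only one without a curvature singularity. If matter obeying the null energy condition is present, a bounce is never followed by deceleration.
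\end{abstract}

\section{Introduction}

In general relativity an expanding universe filled with ordinary matter begins in a singularity. Bouncing cosmology replaces this beginning by a regular transition from contraction to expansion (for reviews, see~\cite{Novello,Nutshell}). In a spatially flat universe such a transition requires either exotic matter or modified gravity, and one much studied modification adds to the action a function $F(\G)$ of the Gauss-Bonnet invariant~\cite{NO}.

Gauss-Bonnet models can be reconstructed locally from a given expansion history~\cite{NOS,Cognola}. In this way bounces were obtained in~\cite{BMMO,Oikonomou}, and a unification of a bounce with a $\Lambda$CDM-like era was proposed in~\cite{OOFF}. Linear stability conditions were examined in~\cite{BMMO,OOFF,Navo}. Bounces of holonomy-corrected or order-reduced equations, which we do not consider, were studied in~\cite{Haro,Terrucha}. On the negative side, nonsingular flat models of Horndeski theory are generically unstable at some epoch~\cite{Kobayashi}, and scalar-Gauss-Bonnet gravity has no flat bounce at which the coupling is analytic in time~\cite{SP}. The latter theorem does not cover the reconstructed models, since their coupling $F'(\G)$ diverges at the bounce.

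The asymptotic behavior of these models was studied by Makarenko and Myagky~\cite{MM}, whose work is our starting point. For the two scale factors
\begin{equation}
a=e^{\alpha t^2}\qquad\text{and}\qquad a=e^{\alpha t^2}+e^{\alpha^2t^4},\qquad\alpha>0,
\label{models}
\end{equation}
they found the first terms of the Puiseux expansion of $F$ at $\G\to\infty$. In the first model it is
\begin{equation}
F=A_0\G-\sqrt{6\G}-18\alpha+O(\G^{-1/2})
+B_0\,e^{\sqrt{\G}/(8\sqrt6\alpha)}\,\G^{-1/4}\left(1+O(\G^{-1/2})\right),
\label{MM}
\end{equation}
with arbitrary $A_0$ and $B_0$. This is a local result. It does not tell us which of these functions carry the universe through the bounce, or how the other solutions of the same theory behave.

Here we solve the global problem. In Section~3 we determine exactly which scale factors are vacuum bounces. In Section~4 we extend Eq.~(\ref{MM}) to all orders and to every bounce for which $\ln a$ is asymptotically a polynomial in $t^2$, and we compute $B_0$. In Section~5 we find the past and future behavior of all flat vacuum solutions of the reconstructed theory, without linearization.

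\section{$F(\mathcal{G})$ theory of gravity}

We consider the action~\cite{NO}
\begin{equation*}
S=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,\bigl(R+F(\G)\bigr)+S_{\mathrm{matter}},
\end{equation*}
where $\G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$. For the flat metric $ds^2=-dt^2+a^2(t)\,d\mathbf{x}^2$ with $H=\dot a/a$ one has
\begin{equation*}
R=6\dot H+12H^2,\qquad \G=24H^2(\dot H+H^2)=\frac{24\dot a^2\ddot a}{a^3}.
\end{equation*}
Put $P=F'(\G)$ and $Q=F-\G F'(\G)$, so that $\dot Q=-\G\dot P$. For matter with continuous density $\rho$ and pressure $p$, the field equations are~\cite{BMMO,MM}
\begin{align}
6H^2+Q+24H^3\dot P&=2\kappa^2\rho,\label{fr}\\
4\dot H+6H^2+Q+16H(\dot H+H^2)\dot P+8H^2\ddot P&=-2\kappa^2p.\notag
\end{align}
It is convenient to introduce
\begin{equation}
Y=H+2H^2\dot P=H+2H^2F''(\G)\,\dot\G .
\label{Y}
\end{equation}
The first field equation and the difference of the two then become
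\begin{align}
Q&=6H^2-12HY+2\kappa^2\rho,\label{e1}\\
\dot Y&=H(Y-H)-\tfrac12\kappa^2(\rho+p).\label{e2}
\end{align}
Equation~(\ref{e2}) has the integrating factor $1/a$. This is the quadrature used in~\cite{NOS,Cognola}, written in another variable. From Eq.~(\ref{Y}) we also have the identity
\begin{equation}
\frac{d}{dt}\left(Q-6H^2+12HY\right)=\dot Q+\G\dot P+12H\left[\dot Y-H(Y-H)\right],
\label{id}
\end{equation}
so in vacuum Eq.~(\ref{e1}) implies Eq.~(\ref{e2}) wherever $H\ne0$.

By a \emph{bounce} we mean a positive function $a(t)$ on an open interval containing $t=0$, of class $C^2$, and of class $C^3$ for $t\neq0$, such that $tH>0$ for small $t\ne0$. Thus the curvature is continuous, while $\dot H(0)=0$ and weak singularities at $t=0$ are allowed. We write $a_0=a(0)$.

We say that $F$ \emph{realizes} the bounce if two conditions hold.
\begin{itemize}
\item[(a)] $F$ is a single-valued real function, twice differentiable at every nonzero value of $\G(t)$. No regularity is required at $\G=0$.
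\item[(b)] There is a $C^1$ function $Y(t)$ on the whole interval which satisfies Eq.~(\ref{e2}) everywhere, and Eqs.~(\ref{Y}) and (\ref{e1}) wherever $\G\ne0$.
\end{itemize}
Condition (b) means that the field equations hold through the bounce, and not only on each side of it. A jump of $Y$ would require a $\delta$-function source in Eq.~(\ref{e2}). Equivalently, $-12a^2Y$ is the momentum conjugate to $a$ in the reduced Lagrangian $-6a\dot a^2-8\dot a^3\dot P+a^3Q$, and it must be continuous for the action to be stationary.

\section{Reconstruction of $F(\mathcal{G})$ gravity through the bounce}

Suppose that $F$ realizes a bounce and that $\rho+p\ge0$. Wherever $\G\neq0$, Eq.~(\ref{Y}) gives
\begin{equation}
F''(\G)\,\dot\G=\frac{Y-H}{2H^2}.
\label{key}
\end{equation}

First we show that
\begin{equation}
\text{if $H>0$ and $Y\ne H$ on $(0,t_1)$, then $\G>0$ and $\dot\G>0$ on $(0,t_1)$.}
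\label{claim}
\end{equation}
Since $\dot a(0)=0$ and $\dot a>0$ afterwards, there are arbitrarily small $t>0$ with $\ddot a>0$, that is, with $\G>0$. Let $(s_1,s_2)\subset(0,t_1)$ be the largest interval around such a point on which $\G>0$. By Eq.~(\ref{key}), $\dot\G$ has no zero there, and since $\G(s_1)=0$ it is positive. Hence $\G$ cannot return to zero, and $s_2=t_1$. As the chosen point was arbitrarily close to $0$, this proves (\ref{claim}). The symmetry $(t,H,Y)\to(-t,-H,-Y)$ gives the corresponding statement for $t<0$, with $\dot\G<0$.

Now assume that $Y(0)\ne0$. Then $Y-H$ has one sign near $t=0$. By (\ref{claim}), every small positive value of $\G$ is taken once before the bounce, with $\dot\G<0$, and once after it, with $\dot\G>0$. Equation~(\ref{key}) gives $F''$ opposite signs at the same argument, which is impossible. Therefore $Y(0)=0$, and Eq.~(\ref{e2}) yields
\begin{equation}
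Y=-a\int_0^t\left(H^2+\tfrac12\kappa^2(\rho+p)\right)\frac{dt'}{a}.
\label{Ysol}
\end{equation}

As long as $H$ stays positive after the bounce, we have $Y<0<H$. Then (\ref{claim}) gives $\ddot a>0$, so $\dot a$ can never vanish again. Thus $\G>0$ and $\dot\G>0$ for all $t>0$. Next, integrating $d(24\dot a^4)=\G\,d(a^4)$ from the bounce and using the growth of $\G$, we find
\begin{equation}
r\equiv\frac{24H^4}{\G}=\frac{H^2}{\dot H+H^2}<1-\frac{a_0^4}{a^4}.
\label{r}
\end{equation}
In particular $\dot H>0$. Finally, $F''<0$ by Eq.~(\ref{key}), and $1+4H\dot P=2Y/H-1<-1$. The same arguments apply for $t<0$, and we obtain the following.

\begin{result}
If $F$ realizes a bounce and $\rho+p\ge0$, then for all $t\ne0$
\begin{equation*}
\G>0,\qquad t\,\dot\G>0,\qquad \dot H>0,\qquad F''(\G)<0,\qquad 1+4H\dot P<-1 .
\end{equation*}
\end{result}

So a bounce is never followed by a radiation or matter era, whatever the function $F$. For example, no scale factor $a=(1+\beta t^2)^q$ with $\beta,q>0$ is realized, including the matter bounce $q=1/3$. Likewise, the bounce and the $\Lambda$CDM-like era, which are treated separately in~\cite{OOFF}, cannot be parts of one solution. We also recall that the kinetic term of tensor perturbations is proportional to $1+4H\dot P$ (see~\cite{KSS} and~\cite{SP}, where $f=4P$). These modes are therefore ghosts at every $t\ne0$.

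From now on $\rho=p=0$. Equations~(\ref{e1}) and (\ref{Ysol}) give
\begin{equation}
Q=6H^2+12\dot a\int_0^t\frac{H^2}{a}\,dt'.
\label{Q}
\end{equation}
Since $|H|$ increases with $|t|$, Eq.~(\ref{Ysol}) implies $|Y|\le|H|(a/a_0-1)$. Hence
\begin{equation}
Q>6H^2\quad(t\ne0),\qquad \frac{Q}{6H^2}\to1\quad(t\to0).
\label{Q0}
\end{equation}
The derivative $Q'(\G)=-\G F''$ is positive, and it is continuous by Eq.~(\ref{key}). So $Q(\G)$ has an increasing $C^1$ inverse $\G=g(Q)$, with $g\to0$ as $Q\to0$. By the definition of $\G$ and Eq.~(\ref{fr}), \emph{any} expanding vacuum solution with $\G$ in this range obeys
\begin{equation}
\dot H=\frac{g(Q)}{24H^2}-H^2,\qquad \dot Q=\frac{g(Q)\,D}{24H^3},\qquad D\equiv6H^2+Q .
\label{sys}
\end{equation}
As $\dot Q>0$, we may use $Q$ as the independent variable. With $u=\ln H$ and $r=24H^4/g(Q)$ we get
\begin{equation}
\frac{du}{dQ}=\Phi(Q,u)\equiv\frac{1-r}{D},\qquad
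\frac{d\ln a}{dQ}=\frac rD,\qquad \frac{dt}{dQ}=\frac{r}{DH}.
\label{ode}
\end{equation}
The essential property of the first equation is that
\begin{equation}
\lambda\equiv-\frac{\partial\Phi}{\partial u}
=\frac{4r}{D}+\frac{12H^2(1-r)}{D^2}
=\frac{12H^2+4r(3H^2+Q)}{D^2}>0 .
\label{lambda}
\end{equation}
Thus the distance $|u_1-u_2|$ between two solutions never increases with $Q$.

We apply this to the two expanding solutions $a(t)$ and $a(-t)$, $t>0$. By Eq.~(\ref{Q0}) their distance tends to zero as $Q\to0$, so it vanishes identically. The last of Eqs.~(\ref{ode}) shows that they reach each value of $Q$ at the same time. Therefore $a(-t)=a(t)$.

Conversely, let $a$ be an even bounce with $\dot\G>0$ for $t>0$. Define $Y$ by Eq.~(\ref{Ysol}) and $Q$ by Eq.~(\ref{Q}). For $t>0$ define $P$ by $\dot P=(Y-H)/(2H^2)$. The identity (\ref{id}) gives $\dot Q=-\G\dot P$, so $F=P\G+Q$, regarded as a function of $\G$, satisfies $F'=P$ and is of class $C^2$. Since $Y$ is odd and $Q$ is even, the same $F$ solves the equations for $t<0$. Using $(F/\G)'=-Q/\G^2$, we arrive at the classification.

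\begin{result}
A bounce on $(-T,T)$, $T\le\infty$, is realized in vacuum $F(\G)$ gravity if and only if $a(t)$ is even and $\dot\G>0$ for $t>0$. At the positive values taken by $\G$ the function $F$ is then
\begin{equation}
F(\G)=c\,\G-\G\int_{\G_1}^{\G}Q\,\frac{d\gamma}{\gamma^2},
\label{F}
\end{equation}
where $\G_1$ is any fixed such value and $Q$ is given by Eq.~(\ref{Q}) at the time when $\G(t)=\gamma$. Only the topological term $c\,\G$ is arbitrary.
\end{result}

The criterion holds for $a=\cosh\omega t$ and for $a=\exp(\beta t^{2n})$ with $\beta>0$, $n=1,2,\ldots$. It fails for the asymmetric model $H=H_0-H_1e^{-\beta t}$ of~\cite{BMMO}. To check it for the second model (\ref{models}), put $\xi=\alpha t^2$ and $w=e^{\xi^2}/a\in(0,1)$. The function $\ln a$ is increasing and convex in $\xi$, so $\dot H>0$. Moreover,
\begin{equation*}
\frac1\alpha\frac{d}{d\xi}\frac{\ddot a}{a}
=4(1-w)+w(12+48\xi^2)+w(1-w)(2\xi-1)(16\xi^3+8\xi-2).
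\end{equation*}
The first two terms add up to at least $4$. The third is nonnegative for $\xi\ge1/2$ and at least $-1$ for $\xi<1/2$. Hence $\G=24H^2\ddot a/a$ has a positive derivative for $t>0$.

\section{Asymptotic behavior of $F(\mathcal{G})$}

We begin with $\G\to0$. Equations~(\ref{r}) and (\ref{Q0}) show that $Q=o(\sqrt\G)$, and then Eq.~(\ref{F}) gives $F=o(\sqrt\G)$. Thus the term $c_2\sqrt\G$, which has an arbitrary coefficient in~\cite{BMMO,MM}, must be absent. If $\dot H(0)>0$, then $Q\sim\G/(4\dot H(0))$ and
\begin{equation*}
F(\G)\sim-\frac{\G\ln\G}{4\dot H(0)},\qquad\G\to0,
\end{equation*}
in agreement with the logarithmic terms found there for the models (\ref{models}).

Next we turn to $\G\to\infty$. Consider a vacuum bounce for which
\begin{equation}
H\to\infty,\qquad \dot H/H^2\to0\qquad(t\to\infty),
\label{slow}
\end{equation}
and put $N=\ln a$. Since $d\ln H/dN\to0$, the ratio $H(N+s)/H(N)$ tends to $1$ for each $s\geq0$, and it is bounded by $e^{s/2}$ for large $N$. Therefore the integral
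\begin{equation}
Y_*=a\int_t^\infty\frac{H^2}{a}\,dt'=\int_0^\infty e^{-s}H(N+s)\,ds
\label{Ystar}
\end{equation}
converges, and $Y_*\sim H$ by dominated convergence.

On the expanding branch alone, the general solution of Eq.~(\ref{e2}) is $Y=Y_*+Ba$. Hence the general solution of the Friedmann equation (\ref{fr}), viewed as a linear equation for $F$, is
\begin{gather}
F=A\G+\Fa+B\Fe,\label{gen}\\
\Fa=\G\int_\G^\infty(6H^2-12HY_*)\frac{d\gamma}{\gamma^2},\qquad
\Fe=12\G\int_{\G_1}^\G\dot a\,\frac{d\gamma}{\gamma^2}.\label{parts}
\end{gather}
We have $\G\sim24H^4$ and $6H^2-12HY_*\sim-\frac12\sqrt{6\G}$, which gives $\Fa\sim-\sqrt{6\G}$. Also $\ln\G=o(N)$, so $\dot a$, and with it $\Fe$, exceeds every power of $\G$. Finally, the constant $B$ is fixed by the condition $Y(0)=0$.

\begin{result}
Under the conditions (\ref{slow}), $\Fa\sim-\sqrt{6\G}$ for every scale factor, and $\Fe$ grows faster than any power of $\G$. The function (\ref{gen}) realizes the bounce if and only if
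\begin{equation}
B=-\int_0^\infty\frac{\dot a^2}{a^3}\,dt .
\label{B}
\end{equation}
In particular $B<0$, so the exponential term always dominates.
\end{result}

This explains why the same term $-\sqrt{6\G}$ appeared for both models in~\cite{MM}. A term proportional to $-\sqrt\G$ is also known to occur near Big Rip singularities~\cite{BOSZ}. However, the solution with $B=0$ singled out in~\cite{MM} does not realize the bounce. For $a=e^{\alpha t^2}$ it makes $Y$ jump from $-\sqrt{\pi\alpha}$ to $\sqrt{\pi\alpha}$ at $t=0$.

The exponential term cannot be removed even by allowing different functions $F$ before and after the bounce. In that case $Y(0)$ is free, and the coefficients on the two branches are $B\pm Y(0)/a_0$ with $B$ from Eq.~(\ref{B}). They cannot both vanish.

We now construct the complete expansions. Suppose that for $t\to\infty$
\begin{equation}
\ln a=\Pi(t^2)+\varepsilon(t),
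\label{class}
\end{equation}
where $\Pi$ is a polynomial of degree $n\ge1$ with leading coefficient $\beta>0$, and $\varepsilon$ and its first three derivatives decay faster than any power of $t$. Both models (\ref{models}) are of this form. The term $\varepsilon$ produces only relative errors smaller than any power of $t$, so we drop it.

Let $f$ be an odd rational function of $t$ of degree $m$. The operator $\partial_N=H^{-1}d/dt$ preserves parity and lowers the degree by at least $2n$. Repeated integration by parts~\cite{Olver} therefore gives, for every $K$,
\begin{align*}
e^{N}\int_N^\infty fe^{-N'}dN'&=\sum_{k<K}\partial_N^kf+O(t^{m-2nK}),\\
e^{-N}\int_{N_1}^Nfe^{N'}dN'&=\sum_{k<K}(-\partial_N)^kf+O(t^{m-2nK}).
\end{align*}
The first formula with $f=H$ expands $Y_*$. Written as an integral over $t$, the first integral in Eq.~(\ref{parts}) then has an integrand containing only odd powers $t^{j}$ with $j\le1-4n$. So no logarithms arise, and $\Fa/\sqrt\G$ has an asymptotic series in $t^{-2}$. The second formula with $f=\dot\G/\G^2$ shows that $t\Fe/a$ also has an asymptotic series in $t^{-2}$. Its first term is $\lim 12\,t\,\dot\G/\G=48(2n-1)$.

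To return to $\G$, introduce
\begin{equation*}
z=\left(\frac{\G}{24(2n\beta)^4}\right)^{1/(4n-2)}=t^2\left(1+O(t^{-2})\right).
\end{equation*}
Since $\G$ is a polynomial in $t^2$, this relation is inverted by a convergent series $t^2=z+b_0+b_1z^{-1}+\ldots$. Let $\Lambda(z)$ be the polynomial part of $\Pi(t^2(z))$, including the constant term. Then $ae^{-\Lambda(z)}$ is a series in $1/z$ starting with $1$, and substitution gives the next result.

\begin{result}
For every vacuum bounce of the form (\ref{class}) there are Puiseux expansions, valid to all orders as $\G\to\infty$,
\begin{align*}
\Fa&\sim-\sqrt{6\G}\,\Bigl(1+\sum_{k\ge1}A_kz^{-k}\Bigr),\\
\Fe&\sim48(2n-1)\,z^{-1/2}e^{\Lambda(z)}\Bigl(1+\sum_{k\ge1}B_kz^{-k}\Bigr).
\end{align*}
Their coefficients depend only on $\Pi$ and follow from the formulas above.
\end{result}

For $a=\exp(\beta t^{2n})$ the expansions can be written in closed form in terms of $N$. Here
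\begin{equation*}
H=hN^\nu,\qquad \G=24H^4\left(1+\frac\nu N\right),\qquad \nu=1-\frac1{2n},\qquad h=2n\beta^{1/(2n)}.
\end{equation*}
From $\beta z^n=N(1+\nu/N)^{1/(4\nu)}$ we get $\Lambda=\beta z^n-1/4$, and Eq.~(\ref{B}) gives $B=-h\,\Gamma(1+\nu)$. Equation~(\ref{Ystar}) becomes $Y_*=H\,[1+\varphi(1/N)]$, where
\begin{equation}
\varphi(y)=\int_0^\infty e^{-s}\left[(1+sy)^\nu-1\right]ds,\qquad
\varphi=\nu y(1+\varphi)-y^2\varphi'.
\label{phi}
\end{equation}
The second relation is Eq.~(\ref{e2}). Since $\Fa'$ vanishes at infinity and $d\Fa'/dN=\varphi(1/N)/(2H^2)$, we have
\begin{equation*}
\Fa'=-\frac{NJ}{2H^2},\qquad J=\int_0^1x^{2\nu-2}\varphi(x/N)\,dx .
\end{equation*}
Then $F=P\G+Q$ gives $\Fa=-12H^2\left[(N+\nu)J+\frac12+\varphi(1/N)\right]$. Inserting the second relation (\ref{phi}) into $J$ and integrating by parts, we find
\begin{equation*}
NJ=\frac12-\varphi(1/N)+3\nu\int_0^1x^{2\nu-1}\varphi(x/N)\,dx ,
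\end{equation*}
and therefore
\begin{equation}
\Fa=-12H^2\left[1+\nu\int_0^1(1+3x)\,x^{2\nu-2}\varphi(x/N)\,dx\right].
\label{exact}
\end{equation}
By Taylor's theorem, for $sy>0$ and $K\ge1$ the remainder of the binomial series of $(1+sy)^\nu$ equals the first omitted term $\binom\nu K(sy)^K$ times a factor between $0$ and $1$. The weights in Eqs.~(\ref{phi}) and (\ref{exact}) are positive, so this property survives both integrations.

For $\Fe$ we have $Q=-12\dot a$ and $dP/dN=e^N/(2H^3)$. Integration by parts gives $P\sim a(2H^3)^{-1}\sum_{k\ge0}(3\nu)_kN^{-k}$, where $(\cdot)_k$ is the rising factorial. Forming $P\G+Q$, we obtain the following.

\begin{result}
For $a=\exp(\beta t^{2n})$, every $N>0$ and every $K\ge1$, there is $\theta\in(0,1)$ such that
\begin{gather*}
\Fa=-12H^2\left(1+\sum_{k=1}^{K-1}\frac{f_k}{N^k}+\theta\,\frac{f_K}{N^K}\right),\\
f_k=\nu\,k!\binom\nu k\left(\frac1{2\nu+k-1}+\frac3{2\nu+k}\right).
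\end{gather*}
The bounce requires $B=-h\,\Gamma(1+\nu)$, and as $N\to\infty$
\begin{equation*}
\Fe\sim12\dot a\sum_{k\ge0}\frac{(3\nu)_k(4\nu+k)}{N^{k+1}} .
\end{equation*}
\end{result}

Both series diverge factorially. For $a=e^{\alpha t^2}$ we have $f_1=5/8$, $f_2=-3/16$, $f_3=13/64$ and $12\alpha(4N+1)=\sqrt{6\G+144\alpha^2}$. Hence
\begin{equation*}
\Fa=-\sqrt{6\G}-18\alpha+\frac{60\sqrt6\,\alpha^2}{\sqrt\G}-\frac{2880\,\alpha^3}{\G}+O(\G^{-3/2}),
\end{equation*}
whose first two terms are those of Eq.~(\ref{MM}). The constant left free there is
\begin{equation*}
B_0=-48\sqrt\pi\,(384/e)^{1/4}\,\alpha^{3/2}.
\end{equation*}
For the second model (\ref{models}) the same two series hold asymptotically, with $n=2$ and $\beta=\alpha^2$. The coefficient $f_1=21/20$ reproduces the $\G^{1/6}$ term of~\cite{MM}, and the function which realizes the bounce behaves as
\begin{equation*}
F\sim-144\,e^{-1/4}\left(\int_0^\infty\frac{\dot a^2}{a^3}\,dt\right)
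\left(\frac{6144\,\alpha^8}{\G}\right)^{1/12}
\exp\left[\left(\frac{\G}{6144\,\alpha^2}\right)^{1/3}\right].
\end{equation*}

\section{Asymptotic behavior of cosmological solutions}

So far the scale factor was prescribed. We now fix the theory and study all its flat vacuum solutions. Let $a_b(t)$ be any bounce allowed by Result~2 with $a_b\to\infty$ as $t\to T$, and let $F$ be given by Eq.~(\ref{F}) on the range $0<\G<\G_\infty$ covered by this bounce. We do not assume (\ref{slow}). For the models (\ref{models}), $\G_\infty=\infty$.

By Eq.~(\ref{Q}), $Q$ takes all positive values along $a_b$. Hence the expanding solutions are the trajectories of the system (\ref{sys}) in the quadrant $H>0$, $Q>0$. We compare them with the bounce at equal values of $Q$, that is, at equal $\G$, and mark quantities belonging to the bounce by the index $b$. Put $\delta=\ln(H/H_b)$. By uniqueness, $\delta$ either vanishes identically or has a fixed sign, and we consider the second case.

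First we look to the future. By Eq.~(\ref{lambda}), $|\delta|$ does not increase, so the solution exists for all larger $Q$. From Eqs.~(\ref{ode}) and (\ref{lambda}),
\begin{equation*}
\frac{d}{dQ}\ln\frac{a^3D}{H}=\frac{3r}{D}+\frac{1+12H^2\Phi}{D}-\Phi=\lambda .
\end{equation*}
So the variable $\tau$ defined by
\begin{equation*}
e^\tau=\frac{a_b^3D_b}{H_b}=12a_b^3H_b+12a_b^4\int_0^{t_b}\frac{H_b^2}{a_b}\,dt'
\end{equation*}
satisfies $d\tau=\lambda_b\,dQ$, and $e^{-\tau}=O(a_b^{-4})$ at late times.

At fixed $Q$, the numerator of the last expression in Eq.~(\ref{lambda}) is a positive combination of $H^2$, $H^4$, $H^6$, and its denominator is a positive combination of $1$, $H^2$, $H^4$. Thus $|\partial_u\ln\lambda|\le6$, and the mean value theorem gives
\begin{equation*}
e^{-6|\delta|}\le-\frac{d\ln|\delta|}{d\tau}\le e^{6|\delta|}.
\end{equation*}
As $\delta$ is bounded, the left inequality shows that it decays exponentially in $\tau$. Then $\int|\delta|\,d\tau$ converges, and the two inequalities show that $\delta e^\tau$ has a finite nonzero limit. In particular $\delta=O(a_b^{-4})$.

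The right-hand sides of the last two Eqs.~(\ref{ode}) differ from their values on the bounce by factors $1+O(\delta)$. Since $\int a_b^{-4}\,d\ln a_b$ converges and $H_b$ increases, $\ln(a/a_b)$ and $t-t_b$ tend to constants, with errors $O(a_b^{-4})$.

Next we look to the past, where $|\delta|$ grows. Let $\delta>0$, and let $(Q_0,\infty)$ be the maximal interval of existence. We claim that $Q_0>0$. Suppose instead that $Q_0=0$. By Eq.~(\ref{Q0}) we then have $Q<6H^2$ for small $Q$, so $Y=H/2-Q/(12H)$ is positive there. Since $\dot Y=-D/12<0$, the function $H>2Y$ stays bounded away from zero in the past. As $g(Q)\to0$, Eq.~(\ref{sys}) gives $d(1/H)/dt\ge1/2$ for small $Q$, so $Q=0$ would be reached in a finite time. On the other hand, $g(Q)=24H_b^2\ddot a_b/a_b\le4Q\,\ddot a_b/a_b=O(Q)$. Hence $\dot Q/Q\le g(Q)/(2QH)$ is bounded, and $Q$ cannot vanish in a finite time. This contradiction proves the claim.

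Since $\delta$ is monotone and the solution does not extend to $Q_0$, we have $H\to\infty$ as $Q\to Q_0$. Then $d(1/H)/dt\to1$, so this happens at a finite time $t_s$, with $H\sim1/(t-t_s)$. Because $d\ln\dot a/dQ=1/D\le1/Q_0$, the derivative $\dot a$ has a finite positive limit. Therefore $a$ vanishes linearly, and $R>6H^2\to\infty$.

Now let $\delta<0$, and put $\chi=6H^2/Q$. Equation~(\ref{ode}) reads
\begin{equation}
\frac{d\ln H}{d\ln Q}=\frac{1-r}{1+\chi}=1-\frac{\chi+r}{1+\chi}<1 .
\label{log}
\end{equation}
In the past $H$ therefore lies between a positive multiple of $Q$ and $H_b$, so the solution extends down to $Q\to0$. In this limit $r_b\to0$ by Eq.~(\ref{r}), and $\chi_b\to1$ from below by Eq.~(\ref{Q0}). Hence $r=r_be^{4\delta}\to0$, while $\chi=\chi_be^{2\delta}$ stays below a constant smaller than $1$.

For small $Q$ the derivative (\ref{log}) thus exceeds $1/2+\eta$ for some $\eta>0$. It follows that $\chi=O(Q^{2\eta})$ and $r=r_b(\chi/\chi_b)^2=O(Q^{4\eta})$. Integrating Eq.~(\ref{log}) again, we see that $H/Q$ has a finite positive limit $\ell$. Consequently
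\begin{equation*}
\dot H+H^2=\frac{H_b^4}{r_bH^2}\sim\frac1{36\,\ell^2r_b}\to+\infty .
\end{equation*}
So $H$ reaches zero at a finite time, at a nonzero value of $a$, with $R\to\infty$. This completes the description of the trajectories.

\begin{result}
In the theory reconstructed from $a_b$, consider any expanding flat vacuum solution with $0<\G<\G_\infty$ at some instant. After a shift of time and a rescaling of $a$, it satisfies at late times and at equal values of $\G$
\begin{equation*}
\frac{H}{H_b}=1+O(a^{-4}),\qquad \frac{a}{a_b}=1+O(a^{-4}),\qquad t-t_b=O(a^{-4}).
\end{equation*}
In the past exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] $H>H_b$. The solution begins at a finite time $t_s$ in a Big Bang with $a\sim\mathrm{const}\cdot(t-t_s)$ and $R\to\infty$.
\item[(ii)] $H=H_b$. The solution is the bounce itself.
\item[(iii)] $H<H_b$. The solution begins at a finite time with $a\to\mathrm{const}>0$, $H\to0$ and $R\to\infty$.
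\end{itemize}
\end{result}

Case (iii) is a sudden singularity in the sense of~\cite{Barrow}. By time reversal, every contracting solution other than the bounce meets a curvature singularity in a finite time. The bounce is thus a global late-time attractor, but an arbitrarily small displacement from its trajectory during contraction destroys it. For comparison, the late-time linear stability conditions for the second model (\ref{models}) were verified in~\cite{BMMO} only approximately and for $N<15/4$.

\section{Summary}

We have shown that the flat vacuum bounces of $F(\G)$ gravity are exactly the time-symmetric ones with $\dot\G>0$ during expansion, and that each determines $F$ up to a topological term. For scale factors of the form (\ref{class}) we have obtained the Puiseux expansion of $F$ to all orders. For $a=\exp(\beta t^{2n})$ the series are explicit, and the algebraic part has an error bound valid for every $\G>0$. The formula (\ref{B}) connects $\G=0$ with $\G=\infty$ and excludes purely algebraic growth of $F$ under the conditions (\ref{slow}).

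In the reconstructed theory the bounce attracts all expanding flat vacuum solutions and separates two families of singular ones. With any matter obeying the null energy condition, a bouncing universe has $\dot H>0$ and ghost tensor modes at all $t\neq0$. A bounce followed by a standard cosmological history therefore needs a further ingredient, such as spatial curvature or a more general action.

\begin{thebibliography}{99}

\bibitem{Novello} M.~Novello and S.~E.~P.~Bergliaffa, Phys. Rept. \textbf{463} (2008) 127, arXiv:0802.1634.

\bibitem{Nutshell} S.~Nojiri, S.~D.~Odintsov and V.~K.~Oikonomou, Phys. Rept. \textbf{692} (2017) 1, arXiv:1705.11098.

\bibitem{NO} S.~Nojiri and S.~D.~Odintsov, Phys. Lett. B \textbf{631} (2005) 1.

\bibitem{NOS} S.~Nojiri, S.~D.~Odintsov and M.~Sami, Phys. Rev. D \textbf{74} (2006) 046004, arXiv:hep-th/0605039.

\bibitem{Cognola} G.~Cognola, E.~Elizalde, S.~Nojiri, S.~D.~Odintsov and S.~Zerbini, Phys. Rev. D \textbf{75} (2007) 086002, arXiv:hep-th/0611198.

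\bibitem{BMMO} K.~Bamba, A.~N.~Makarenko, A.~N.~Myagky and S.~D.~Odintsov, \emph{Bouncing cosmology in modified Gauss-Bonnet gravity}, arXiv:1403.3242.

\bibitem{Oikonomou} V.~K.~Oikonomou, \emph{Singular bouncing cosmology from Gauss-Bonnet modified gravity}, arXiv:1509.05827.

\bibitem{OOFF} S.~D.~Odintsov, V.~K.~Oikonomou, F.~P.~Fronimos and K.~V.~Fasoulakos, \emph{Unification of a bounce with a viable dark energy era in Gauss-Bonnet gravity}, arXiv:2010.13580.

\bibitem{Navo} G.~Nav\'o and E.~Elizalde, \emph{Stability of hyperbolic and matter-dominated bounce cosmologies from $F(R,\G)$ modified gravity at late evolution stages}, arXiv:2007.11507.

\bibitem{Haro} J.~Haro, A.~N.~Makarenko, A.~N.~Myagky, S.~D.~Odintsov and V.~K.~Oikonomou, \emph{Bounce loop quantum cosmology corrected Gauss-Bonnet gravity}, arXiv:1506.08273.

\bibitem{Terrucha} I.~Terrucha, D.~Vernieri and J.~P.~S.~Lemos, \emph{Covariant action for bouncing cosmologies in modified Gauss-Bonnet gravity}, arXiv:1904.00260.

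\bibitem{Kobayashi} T.~Kobayashi, Phys. Rev. D \textbf{94} (2016) 043511, arXiv:1606.05831.

\bibitem{SP} L.~Sberna and P.~Pani, \emph{On nonsingular solutions in Einstein-scalar-Gauss-Bonnet cosmology}, arXiv:1708.06371.

\bibitem{MM} A.~N.~Makarenko and A.~N.~Myagky, \emph{The asymptotic behavior of bouncing cosmological models in $F(\G)$ gravity theory}, arXiv:1708.03592.

\bibitem{KSS} S.~Kawai, M.~Sakagami and J.~Soda, Phys. Lett. B \textbf{437} (1998) 284, arXiv:gr-qc/9802033.

\bibitem{BOSZ} K.~Bamba, S.~D.~Odintsov, L.~Sebastiani and S.~Zerbini, Eur. Phys. J. C \textbf{67} (2010) 295.

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{Barrow} J.~D.~Barrow, Class. Quantum Grav. \textbf{21} (2004) L79.

\end{thebibliography}

\end{document}
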